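\documentclass[pre,fleqn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\Delta}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ai}{\mathrm{Ai}}
\begin{document}

\title{Exact finite-size scaling of avalanches in a random fiber bundle
with a discontinuous threshold distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The avalanche size distribution of a bundle of $N$ fibers with global load
sharing and a gap in the threshold distribution is obtained for all sizes up to
the cutoff scale $N^{2/3}$, with a relative error that vanishes as
$N\to\infty$. The result remains valid when the gap reaches the critical
threshold, where the Hemmer--Hansen formula predicts no avalanches among the
strong fibers. It involves a universal scaling function of two variables, which
is given explicitly in terms of the zeros of the Airy function. In the scaled
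size $s$, the cutoff is $e^{-s^3/24}$ to leading order for an ordinary bundle and
$e^{-s^3/6}$ for a critical one. The non-universal regime caused by the gap is
shown to end at a size of order $\ln N$ at criticality. We also derive the
finite-size laws of the critical bundle that Pradhan, Hansen and Hemmer found by
simulation and left as an open problem. The exact amplitudes, $0.5520$ and
$1.2315$, agree with their data.
\end{abstract}
\maketitle

\section{Introduction}

A disordered material under a rising load fails through a sequence of bursts,
whose statistics can be measured well before the final rupture. The random fiber
bundle model \cite{review} is the simplest setting in which these statistics can be
calculated.

The model has $N$ parallel fibers with independent thresholds of density
$\rho(x)$. We write $Q(x)=\int_x^\infty\rho$. Let $x_1<\dots<x_N$ be the ordered
thresholds. With global load sharing (GLS), the force needed to break the $k$th
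fiber is
\begin{equation}
F_k=m_kx_k,\qquad m_k=N-k+1 .
\end{equation}
Under quasistatic loading an avalanche starts at every record of the sequence
$F_k$, and its size $\D$ is the number of steps to the next record. Let $D(\D)$ be
the mean number of avalanches of size $\D$. When $xQ(x)$ has a single maximum, at
$x_c$, Hemmer and Hansen \cite{hemmer} found that for $N\to\infty$ at fixed $\D$
\begin{equation}
D(\D)\simeq B(\D)\,N\int_0^{x_c}\rho\,\Big(\frac1a-1\Big)e^{-\D I(a)}\,dx ,
\label{HH}
\end{equation}
where
\[
a(x)=\frac{x\rho(x)}{Q(x)},\qquad I(a)=a-1-\ln a,\qquad
B(\D)=\frac{\D^{\D-1}e^{-\D}}{\D!}.
\]
The Borel weights $B(\D)$ sum to one and behave as $(2\pi\D^3)^{-1/2}$ for large
$\D$. Equation~(\ref{HH}) gives the well known law $D\propto\D^{-5/2}$. If the
weakest threshold is close to $x_c$, it gives $\D^{-3/2}$ at smaller sizes
\cite{prl}.

Divakaran and Dutta \cite{dd} applied Eq.~(\ref{HH}) to the mixed uniform
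distribution
\begin{equation}
\rho(x)=\frac{1}{1-\sigma_2+\sigma_1}\quad\text{on }[0,\sigma_1]\cup[\sigma_2,1],
\qquad \rho(x)=0\quad\text{elsewhere}.
\label{mixed}
\end{equation}
A fraction $f$ of the fibers (class A) lies below the gap, and the rest (class B)
lies above it. They showed that class A produces a non-universal regime at small
$\D$, which becomes prominent as $\sigma_2$ approaches the critical value $1/2$.
They later extended this to several gaps \cite{dd2}.

This description fails at the critical distribution itself. At $\sigma_2=1/2$ the
class B part of Eq.~(\ref{HH}) is zero, although Ref.~\cite{dd} reports a
$\D^{-3/2}$ tail there. Nor does Eq.~(\ref{HH}) say how the power laws end in a
finite bundle. Both questions have been studied by simulation. For the critical
uniform bundle, Pradhan, Hansen and Hemmer \cite{phh} found about $0.55N^{1/3}$
avalanches, a probability $1.23N^{-1/3}$ of immediate failure, and a scaling law
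for the $n$th avalanche. They posed the derivation of these results as a
challenge. For another critical distribution, Roy, Kundu and Manna \cite{rkm}
collapsed the size distribution with a cutoff $N^{0.671}$ and conjectured that the
number of avalanches grows exactly as $N^{1/3}$. To our knowledge the amplitudes
and scaling functions have not been derived.

In this paper we derive them for a general class of distributions that includes
Eq.~(\ref{mixed}). We use the fact that $F_k$ behaves near its maximum as a
Brownian motion with parabolic drift. This is known from work on the
\emph{strength} of a bundle \cite{daniels}, and the maximum of that process is
well understood \cite{groeneboom,jlm}. The Brownian limit alone does not determine
the number of avalanches of a given integer size. For that we need a sharp formula
for the size of a single avalanche and an identity for the density of records. The
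Brownian area that appears in our answer plays a similar part in critical random
graphs \cite{graphs}. A cutoff function for a different avalanche process, with
cubic saturation, was obtained recently in Ref.~\cite{kojima}.

Section~II(A) introduces the finite-size scales. The size distribution is obtained
in Sect.~II(B) and applied to the critical distribution in Sect.~II(C).
Section~III concludes, and the Appendix contains the technical estimates.

\section{Results and Discussions}

\subsection{Critical stress and finite-size scales}

Define $\kappa(x)=2+x\rho'(x)/\rho(x)$, so that $(xQ)'=Q(1-a)$ and
$(xQ)''=-\kappa\rho$. We make the following assumptions.

Class B has a fixed weight $1-f>0$. Its thresholds follow a fixed density
$\rho_0$, conditioned on $x\ge\sigma_2$. All moments of $\rho_0$ are finite, and
$x\int_x^\infty\rho_0$ attains its global maximum only at $x_c$. There is a compact
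interval $J\subset(0,\infty)$, inside the interior of the support and with $x_c$ in
its own interior, on which $\rho_0$ is positive and continuously differentiable,
$a'>0$ and $\kappa(x)>0$. Here $a$ and $\kappa(x)$ are computed from $\rho_0$; the
conditioning does not change them above $\sigma_2$. Such an interval exists around
any smooth quadratic maximum. The edge $\sigma_2\in J$ may depend on $N$.

Class A, if present, has any density on $[0,\sigma_1]$, $\sigma_1<\sigma_2$, for
which $xQ(x)$ stays below $\sigma_2(1-f)$ by a fixed margin. The distribution
(\ref{mixed}) meets these conditions when $f<1/2$ and the gap stays open.

At the maximum we have $a(x_c)=1$ and $x_ca'(x_c)=\kappa(x_c)\equiv\kappa$. The
cutoff size and the scaled distance from criticality will turn out to be
\begin{equation}
\ell=\Big[\frac{NQ(x_c)}{\kappa}\Big]^{2/3},\qquad
\lambda_N=\ell^{1/2}\,[1-a(\sigma_2)] .
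\label{scales}
\end{equation}
For Eq.~(\ref{mixed}), $x_c=1/2$, $\kappa=2$, and the critical stress is
$\sigma_c=1/[4(1-\sigma_2+\sigma_1)]$ when $\sigma_2\le1/2$ \cite{dd}. Hence
\[
\ell=(N\sigma_c)^{2/3},\qquad
\lambda_N=(N\sigma_c)^{1/3}\,\frac{1-2\sigma_2}{1-\sigma_2}.
\]

We write $A\simeq A'$ if $A/A'\to1$, and $A\asymp A'$ if the ratio stays between
two positive constants. The letters $C$ and $c$ denote constants independent of $N$
and $\D$. A quantity is \emph{negligible} if it decays faster than every power of
$N$.

\subsection{Avalanche size distribution}

Split $D=D_A+D_B$ according to the class of the fiber that starts the avalanche.
Let $\mathcal A$ be the area under a Brownian excursion of unit duration, and let
$-\alpha_1>-\alpha_2>\dots$ be the zeros of the Airy function. It is known
\cite{area} that
\begin{equation}
\Omega(s)\equiv\E\,e^{-s^{3/2}\mathcal A}
=\sqrt{2\pi}\,s^{3/2}\sum_{j\ge1}e^{-2^{-1/3}\alpha_js}\quad(s>0),
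\qquad\Omega(0)=1 .
\end{equation}
With $U(t,s)=[(t+s)^3-t^3]/6$ and $w(t,s)=\Omega(s)e^{-U(t,s)}$, define
\begin{align}
K(u,T)&=u+\sqrt{\frac{2}{\pi T}}+\int_0^T\frac{1-w(u,v)}{\sqrt{2\pi v^3}}\,dv
\qquad(0<T\le\infty),\label{K}\\
\Phi(s,\lambda)&=\frac12\int_{-\lambda}^\infty w(t,s)\,K(-t,t+\lambda)\,dt .
\label{Phi}
\end{align}

Our main result is the following. Let $N\to\infty$ along any sequence for which
$\D/\ell\to s\in[0,\infty)$ and $\lambda_N\to\lambda\in(-\infty,\infty]$.

(i) If $s>0$ or $\lambda<\infty$, then
\begin{equation}
D_B(\D)\simeq\ell^{1/2}\,B(\D)\,\Phi(s,\lambda).
\label{main}
\end{equation}

(ii) If $s=0$ and $\lambda=\infty$, the Hemmer--Hansen form holds even when $\D$
and $\sigma_2$ vary with $N$:
\begin{equation}
D_B(\D)\simeq B(\D)H(\D),\qquad
H(\D)=N\int_{\sigma_2}^{x_c}\rho\,\Big(\frac1a-1\Big)e^{-\D I(a)}dx .
\label{outer}
\end{equation}

These statements hold for each integer $\D$, without binning. Every sequence with
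$\D=O(N^{2/3})$ and $\lambda_N$ bounded below has a subsequence of type (i) or
(ii), so that the whole of this range is covered. The threshold distribution
enters Eq.~(\ref{main}) only through $\ell$ and $\lambda$.

Equation~(\ref{HH}) would give $(1-e^{-s\lambda^2/2})/s$ in place of $\Phi$ for
$\lambda>0$, and zero for $\lambda\le0$. The true function is positive for every
$\lambda$. With $\beta=2^{-1/3}\alpha_1\approx1.856$, it has the limits
(Appendix, part 3)
\begin{align}
\Phi(s,\infty)&=1/s+0.99619\ldots+o(1), && s\to0,\label{small}\\
\Phi(s,\infty)&\simeq\pi s^2\,e^{-\beta s-s^3/24}, && s\to\infty,\label{large1}\\
\Phi(s,\lambda)&\simeq\sqrt{2\pi s}\;e^{-\beta s-[(s-\lambda)^3+\lambda^3]/6},
&& s\to\infty,\ \lambda<\infty.\label{large2}
\end{align}
Away from criticality the distribution therefore first rises \emph{above} the
$\D^{-5/2}$ law and is then cut off by the exponential of a cube. The largest
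avalanches start near $t=-s/2$ in Eq.~(\ref{Phi}) and straddle the maximum of the
mean force. A gap that reaches $x_c$ removes these starting points, which changes
the coefficient of $s^3$ from $1/24$ to $1/6$.

We now derive (i) and (ii).

\emph{Reduction to class B.} Let $\G$ be the event that $x_N\le N^{1/5}$ and that,
for all $x$, the fraction of thresholds not below $x$ is within $N^{-2/5}$ of
$Q(x)$. A uniform deviation larger than $\epsilon$ has probability at most
$2e^{-2N\epsilon^2}$ \cite{massart}. Together with the moment assumption, this
makes the complement of $\G$ negligible. All variables averaged below have second
moments bounded by a power of $N$, so $\G$ can be imposed or dropped at negligible
cost. On $\G$,
\begin{equation}
F_k/N=x_kQ(x_k)+O(x_kN^{-2/5}).
\label{lln}
\end{equation}
The weakest class B fiber is then a record, and class B breaks as if class A were
absent. It contains $N(1-f)[1+o(1)]$ fibers. Since our statements concern arbitrary
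sequences, we may condition on this number and take $f=0$.

Define typical thresholds $y_k$ by $Q(y_k)=m_k/N$, with $y_1=\sigma_2$, and put
\[
a_k=a(y_k),\qquad t_k=\ell^{1/2}(a_k-1),\qquad z_k=\ln(m_ky_k).
\]
Fix a small $\eta>0$ and let $k_+$ be the last index with $y_k\le x_c+\eta$. On
$\G$ there is no record beyond $k_+$, by Eq.~(\ref{lln}), and
$|x_k-y_k|\le CN^{-2/5}$ for $k\le k_+$. From now on $k\le k_+$, so that
$m_k\asymp N$. The definitions give
\begin{equation}
z_k-z_{k-1}=\frac{1/a_k-1}{m_k}+O(N^{-2}),\qquad t_k-t_{k-1}\asymp\frac1\ell .
\label{steps}
\end{equation}
For bounded $t_k$ they give $t_k-t_{k-1}\simeq1/\ell$ and
$m_k\simeq\kappa\ell^{3/2}$.

\emph{Size of one avalanche.} Suppose that a record occurs at threshold $x$ with $m$
fibers intact, and let $p(\D|m,x)$ be the probability that its avalanche has size
$\D$. Assume that $[x,mx/(m-\D)]\subset J$. Given the past, the other $m-1$
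thresholds $x'$ are independent. Assign to each the coordinate $\tau=m(1-x/x')$.
Then $u=\tau/m$ has tail probability and density
\[
q(u)=\frac{Q(x/(1-u))}{Q(x)},\qquad g(u)=-q'(u).
\]
In terms of the ordered coordinates, the condition $F_{k+j}\le F_k$ is exactly
$\tau_{(j)}\le j$. The size is therefore $\D$ if and only if $\D-1$ of the
coordinates form a point of
\[
\Pi=\{\tau\in(0,\infty)^{\D-1}:\ \tau_{(j)}\le j\ \text{for all }j\}
\]
and all the others exceed $\D$. The set $\Pi$ is a union of unit cubes, one for each
of the $\D^{\D-2}$ parking functions of length $\D-1$ \cite{fpv}. Writing
$\langle\cdot\rangle$ for the uniform average over $\Pi$, we get the exact formula
\begin{align}
p&=\binom{m-1}{\D-1}\frac{\D^{\D-2}}{m^{\D-1}}\;q(\D/m)^{m-\D}
\Big\langle\prod_{j<\D}g(\tau_{(j)}/m)\Big\rangle\nonumber\\
&=B(\D)\,\Theta\;e^{\D}\,q(\D/m)^{m-\D}\prod_{j=1}^{\D-1}
\Big(1-\frac jm\Big)g\Big(\frac jm\Big),\qquad
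\Theta=\Big\langle\prod_{j<\D}\frac{g(\tau_{(j)}/m)}{g(j/m)}\Big\rangle .
\end{align}
Let $\tilde a(u)=a(x/(1-u))$. Then $(1-u)g=\tilde aq$ and
$[(1-u)\ln q]'=-\ln q-\tilde a$. It follows that
\begin{align*}
(m-\D)\ln q(\D/m)&=-m\int_0^{\D/m}(\ln q+\tilde a)\,du,\\
\sum_{j=1}^{\D-1}\ln\Big[\Big(1-\frac jm\Big)g\Big(\frac jm\Big)\Big]
&=m\int_0^{\D/m}(\ln q+\ln\tilde a)\,du-\ln a(x)+O(\D/m).
\end{align*}
The terms in $\ln q$ cancel, leaving
\begin{equation}
p(\D|m,x)=\frac{B(\D)}{a(x)}\,\Theta\,e^{-S+O(\D/m)},\qquad
S=\int_0^\D I\Big(a\Big(\frac{mx}{m-\tau}\Big)\Big)d\tau .
\label{p}
\end{equation}

To evaluate $\Theta$, let $A=\sum_j(j-\tau_{(j)})\ge0$. Up to an error at most $\D$,
this is the total displacement of a uniformly random parking function. By the
theorem of Flajolet, Poblete and Viola \cite{fpv}, $A/\D^{3/2}$ converges to
$\mathcal A$ in distribution and in all moments. Since
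$(\ln g)'=\kappa(x/(1-u))/(1-u)$ is positive and bounded,
\begin{equation}
1-C\D^{3/2}/m\le\Theta\le1 .
\label{theta}
\end{equation}
If moreover $x\to x_c$, $m\simeq\kappa\ell^{3/2}$ and $\D/\ell\to s$, then
$\Theta=\langle e^{-[\kappa+o(1)]A/m}\rangle\to\Omega(s)$.

\emph{Density of records.} Let $\pi_k$ be the probability that $k$ is a record, and
let $\mu_k=\E\max_{j\le k}\ln F_j$. With $\Lambda=-\ln Q$, the ordered thresholds
obey $\Lambda(x_k)=\sum_{j\le k}E_j/m_j$, where the $E_j$ are independent
exponential variables of mean one. An index $k\ge2$ is a record when $x_k$ exceeds
$x^*=\max_{j<k}F_j/m_k$, and $x^*>x_{k-1}$. Consider the overshoot
\[
O_k=m_k\,[\Lambda(x_k)-\Lambda(x^*)]_+ .
\]
Given the past and the occurrence of a record, $O_k$ is again exponential with mean
one. Hence $\pi_k=\E\,O_k$ exactly. Now $d\Lambda=a\,d\ln x$, so on $\G$ we have
$O_k=[1+o(1)]\,m_ka_k[\ln(x_k/x^*)]_+$. The last factor is the increment of the
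running maximum of $\ln F_k$. Therefore, uniformly in $k$ and up to a negligible
term,
\begin{equation}
\pi_k=[1+o(1)]\,m_ka_k\,(\mu_k-\mu_{k-1}).
\label{pi}
\end{equation}

Let $k^*$ be the index that maximizes $z_j$ over $j\le k$. Part 1 of the Appendix
shows that
\begin{equation}
|\mu_k-z_{k^*}|\le C/\ell .
\label{mu}
\end{equation}
Let $\nu_N$ be the measure with mass $\ell^{-1/2}\pi_k$ at each $t_k$. Parts 1 and 2
show that on bounded intervals
\begin{equation}
\nu_N(dt)\to r(t)\,dt,\qquad r(t)=\tfrac12K(-t,t+\lambda),\quad t>-\lambda ,
\label{nu}
\end{equation}
and that for all $t$ and all large $T$
\begin{equation}
\nu_N[t-1,t]\le C(1+|t|),\qquad \nu_N(T,\infty)\le C/T+o(1).
\label{tails}
\end{equation}

\emph{Sum over records.} Up to a negligible term, $D_B(\D)$ is the mean of
$\sum p(\D|m_k,x_k)$ over the records $k\le k_+$. The function $\sqrt{I(a(x))}$ is
Lipschitz on $J$. On $\G$, the triangle inequality in $L^2(0,\D)$ thus gives
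\begin{equation}
\big|\sqrt S-\sqrt{\D I(a_k)}\big|\le\delta\equiv
C\big(\D^{1/2}N^{-2/5}+\D^{3/2}/N\big).
\label{delta}
\end{equation}

Consider case (i). For bounded $t_k$ and $0\le\tau\le\D$,
\[
a\Big(\frac{m_kx_k}{m_k-\tau}\Big)=1+\ell^{-1/2}\,[\,t_k+\tau/\ell+o(1)\,].
\]
Hence $S=\frac12\int_0^s(t_k+v)^2dv+o(1)=U(t_k,s)+o(1)$, and
$p\simeq B(\D)w(t_k,s)$ uniformly for $|t_k|\le T$. For $t_k>T$ we use
$p\le CB(\D)$. The range $t_k<-T$ matters only when $\lambda=\infty$. Then $s>0$ and
$\delta$ is bounded, so Eq.~(\ref{delta}) gives $p\le CB(\D)e^{-ct_k^2}$. By
Eq.~(\ref{tails}), the contribution of these two outer ranges to
$D_B/[\ell^{1/2}B(\D)]$ vanishes as $N\to\infty$ and then $T\to\infty$.
Equation~(\ref{nu}) now gives Eq.~(\ref{main}).

In case (ii), $\delta\to0$, and $\Theta\to1$ by Eq.~(\ref{theta}).
Equation~(\ref{delta}) implies
\[
(1-\delta)\D I(a_k)-2\delta\le S\le(1+\delta)\D I(a_k)+2\delta .
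\]
By Eqs.~(\ref{p}) and (\ref{pi}), $D_B/B(\D)$ then lies, up to factors $1+o(1)$ and
a bounded term from $k=1$, between the two values of
\[
\sum_{k\ge2}m_ke^{-\theta I(a_k)}(\mu_k-\mu_{k-1}),\qquad\theta=(1\pm\delta)\D .
\]
The sequence $e^{-\theta I(a_k)}$ has a single peak, so the weights
$m_ke^{-\theta I(a_k)}$ have total variation $O(N)$. Summation by parts and
Eq.~(\ref{mu}) let us replace $\mu_k$ by $z_{k^*}$ with an error
$O(N/\ell)=O(\ell^{1/2})$. By Eq.~(\ref{steps}) the sum is then
$H(\theta)+O(\ell^{1/2})$. Changing the variable from $x$ to $I$,
\begin{equation}
H(\theta)=N\int_0^{I(a(\sigma_2))}\frac{\rho}{a'}\,e^{-\theta I}\,dI
\asymp\ell^{1/2}\min(\lambda_N^2,\ell/\theta),
\label{H}
\end{equation}
which is much larger than $\ell^{1/2}$. Since $\rho/a'\asymp1$, the same integral
shows that $d\ln H/d\ln\theta$ is bounded. Thus $H(\theta)\simeq H(\D)$, and
Eq.~(\ref{outer}) follows.

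\emph{Bundles with no gap or with many gaps.} Take a fixed bounded density that
satisfies the assumptions made on $\rho_0$, and suppose that $a\le1-c$ to the left
of $J$, where jumps and gaps are allowed. Choose $x'<x_c$ in the interior of $J$.
The slope of $xQ$ is bounded below by a positive constant up to and slightly beyond
$x'$. By Eq.~(\ref{lln}), on $\G$ the avalanches that start below $x'$ have size
$O(N^{3/5})=o(\ell)$. For the same reason, the records above $x'$ do not change if
the fibers to the left of $J$ are removed. Hence
$D(\D)\simeq\ell^{1/2}B(\D)\Phi(s,\infty)$ for every $s>0$. This includes the
standard uniform bundle, for which $\ell=(N/4)^{2/3}$.

\subsection{Critical distribution and crossover}

Let $X(t)=W(t)-t^2/2$, where $W$ is a two-sided standard Brownian motion. For finite
$\lambda$ put $\M_\lambda=\max_{t\ge-\lambda}X(t)-X(-\lambda)$. Let $n_B$ be the
number of class B avalanches, including the final one. Let $P_n(\D)$ be the
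probability that the $n$th of them occurs and has size $\D$.

(iii) If $\lambda_N\to\lambda<\infty$, then
\begin{align}
&n_B/\ell^{1/2}\to\M_\lambda\ \text{ in distribution},\qquad
\E\,n_B/\ell^{1/2}\to\E\,\M_\lambda=\Phi(0,\lambda),\label{count}\\
&P_n(\D)\to B(\D)\,\PP(\M_\lambda>b)\qquad
\text{for fixed $\D$ and } n/\ell^{1/2}\to b,\label{nth}\\
&\PP(n_B=1)\simeq\ell^{-1/2}K(-\lambda,\infty).\label{abrupt}
\end{align}

To prove Eq.~(\ref{count}), note that the sum of $O_k-1$ over the records $k\ge2$ is
a martingale of variance $\sum\pi_k=O(\ell^{1/2})$. The number of records thus
differs from $\sum O_k$ by a term of order $\ell^{1/4}$. On $\G$,
\[
\ell^{-1/2}\sum_{t_k\le T}O_k=[1+o(1)]\,\kappa\ell\,
\Big(\max_{t_k\le T}\ln F_k-\ln F_1\Big),
\]
and this converges in distribution to $\max_{-\lambda\le t\le T}X(t)-X(-\lambda)$
(Appendix, part 1). Equation~(\ref{tails}) controls the records beyond $T$. The mean
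follows from Eqs.~(\ref{nu}), (\ref{tails}) and (\ref{rate}).

For Eq.~(\ref{nth}), Eq.~(\ref{lln}) shows that on $\G$ every record has
$x_k=x_c+o(1)$. Hence $p(\D|m_k,x_k)\to B(\D)$ at every record, and
$P_n(\D)=B(\D)\PP(n_B\ge n)+o(1)$. The law of $\M_\lambda$ has no atoms (Appendix,
part 2), so the claim follows from Eq.~(\ref{count}).

For Eq.~(\ref{abrupt}), let $\D_1$ be the size of the first avalanche. Summing
Eq.~(\ref{p}) and using $\sum B=1$, we find
\[
a(x_1)\,\PP(\D_1>T\ell\,|\,x_1)=a(x_1)-1+\sum_{\D>T\ell}B(\D)
+\sum_{\D\le T\ell}B(\D)\big(1-\Theta e^{-S}\big)+O(1/\ell)
\]
when $x_1-\sigma_2\le CN^{-2/5}$. For fixed $T$ we have
$0\le1-\Theta e^{-S}\le C\D/\ell$ in the last sum. By dominated convergence,
$\ell^{1/2}$ times the right side tends to $K(-\lambda,T)$, term by term as in
Eq.~(\ref{K}). On $\G$, a first avalanche that is not final has $\D_1<k_+$. For
small $\eta$, Eq.~(\ref{p}) applies to all such sizes and gives $p\le CB(\D)$. The
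probability that $T\ell<\D_1<k_+$ is therefore at most $C(T\ell)^{-1/2}$. Letting
$T\to\infty$ proves Eq.~(\ref{abrupt}).

These results answer the question posed in Ref.~\cite{phh}, where $f=0$,
$\lambda=0$ and $\ell^{1/2}=(N/2)^{1/3}$. The ratio $P_n(\D)/P_1(\D)$ becomes
independent of $\D$, as observed there. Using the law of $\M_0$ from Ref.~\cite{jlm},
its limit at $y=nN^{-1/3}>0$ is
\begin{equation}
R(y)=\PP(\M_0>2^{1/3}y)=\pi\sum_{j\ge1}
\frac{\mathrm{Hi}(-\alpha_j)}{\Ai'(-\alpha_j)}\,\Ai(2^{2/3}y-\alpha_j),
\end{equation}
where Hi is the Scorer function. This replaces the empirical form
$2/(1+e^{2.54y})$ of Ref.~\cite{phh}.

The amplitudes follow from published constants. One has $\E\M_0=0.69553$ and
$\mathrm{Var}\,\M_0=0.61904$ \cite{jlm}. By part 2 of the Appendix,
$2^{1/3}K(0,\infty)$ is the density at zero of $\max_{t\ge0}[W(t)-t^2]$. Half its
square is the density at zero of the position of the maximum of the two-sided
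process $W(t)-t^2$, which is tabulated as $0.7583$ \cite{groeneboom,chernoff}. The
table compares the resulting values with the simulations of Ref.~\cite{phh}. No
parameter is adjusted.

\begin{center}
\begin{tabular}{|c|c|c|}\hline
Quantity & Limit derived here & Ref.~\cite{phh}\\\hline
$N^{-1/3}D(\D)/B(\D)$ & $2^{-1/3}\,\E\M_0=0.5520$ &
$0.546$--$0.552$ ($N=80000$, $\D\le5$)\\\hline
$N^{1/3}\,\PP(n_B=1)$ & $2^{1/3}K(0,\infty)=1.2315$ & $1.2307$ ($N=80000$)\\\hline
$-R'(0)$ & $2^{1/3}K(0,\infty)=1.2315$ & $1.27$ (empirical fit)\\\hline
\end{tabular}
\end{center}

The number of avalanches in a critical bundle does not self-average: its limit law
has a standard deviation $1.13$ times its mean. The density $\rho_0\propto1/x$ of
Ref.~\cite{rkm} also satisfies our assumptions, with $\kappa=1$.
Equation~(\ref{count}) therefore proves the exponent $1/3$ conjectured there.
Equation~(\ref{main}), after normalization, fixes the two collapse exponents at $1$
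and $2/3$; the measured values were $1.007$ and $0.671$.

We finally return to the distribution (\ref{mixed}) with $0<f<1/2$. On class A the
largest value of $a$ is $x_m=f/(1-f)<1$. Put $I_m=I(x_m)$. Part 4 of the Appendix
shows that
\begin{equation}
D_A(\D)\simeq N(1-f)^2\,B(\D)\,\frac{e^{-I_m\D}}{\D},
\qquad\D\to\infty,\quad\D\le(\ln N)^2 .
\label{DA}
\end{equation}
It also shows that $D_A\asymp N$ for bounded $\D$, and that $D_A$ is negligible for
$\D>(\ln N)^2$. The dependence on $\D$ in Eq.~(\ref{DA}) is the one found in
Ref.~\cite{dd}; here it is needed for sizes that grow with $N$. Following that
paper, define the crossover size $\D_c$ as the first $\D$ with $D_B\ge D_A$.

(iv) Let $\sigma_2\to1/2$ with $\lambda_N$ bounded below. Then
$\D_*-o(1)\le\D_c\le\D_*+1+o(1)$, where $\D_*$ is the root of
\begin{equation}
\D_*\,e^{I_m\D_*}=\frac{(1-f)^2N}{\mathcal N},\qquad
\mathcal N=\ell^{1/2}\Phi(0,\lambda_N).
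\label{cross}
\end{equation}

To see this, first note that $\D_*\to\infty$ and $\D_*=O(\ln(N/\mathcal N))$. We
claim that $D_B\simeq\mathcal NB(\D)$ for $\D\le\D_*+2$. For bounded $\lambda_N$
this is Eq.~(\ref{main}) at $s=0$. For $\lambda_N\to\infty$ we use
$\E\M_\lambda=\lambda^2/2+O(1)$, which gives
$\mathcal N\simeq N(1-f)(1-2\sigma_2)^2$. Then $\D_*(1-2\sigma_2)^2\to0$, and
Eq.~(\ref{H}) gives $H(\D)\simeq H(0)\simeq\mathcal N$. In both cases $D_A/D_B$
diverges for bounded $\D$. For growing $\D\le\D_*+2$ it is asymptotic to
$(\D_*/\D)e^{I_m(\D_*-\D)}$, which proves (iv).

In particular,
\begin{align}
\D_c&\simeq\frac{2}{I_m}\ln\frac{1}{1-2\sigma_2}
&&\text{if }N^{-1/3}\ll1-2\sigma_2\ll1,\\
\D_c&=\frac{1}{I_m}\Big(\frac23\ln N-\ln\ln N\Big)+O(1)
&&\text{if }1-2\sigma_2=O(N^{-1/3}).
\end{align}
Reference~\cite{dd} identified $\D_c$ roughly with the size at which the class B
exponent changes from $3/2$ to $5/2$. That size is of order $(1-2\sigma_2)^{-2}$
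\cite{prl}. The two scales in fact separate as the critical distribution is
approached, and a $\D^{-3/2}$ regime opens between them. At criticality it extends
from sizes of order $\ln N$ to sizes of order $N^{2/3}$, with
$D(\D)\simeq0.5520\,[(1-f)N]^{1/3}B(\D)$. This is the tail that Eq.~(\ref{HH})
misses.

\section{Conclusions}

We have obtained the avalanche size distribution of a fiber bundle with GLS and a
discontinuous threshold distribution, from single failures up to the finite-size
cutoff. The Hemmer--Hansen formula holds for the strong fibers when $\D\ll N^{2/3}$
and $x_c-\sigma_2\gg N^{-1/3}$. When either scale is reached, it must be replaced by
the universal function (\ref{Phi}), which also gives the cutoff for bundles with no
gap. The non-universal regime of the mixed model grows only logarithmically near the
critical distribution. The same calculation yields the finite-size laws of the
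critical bundle that were known from simulation. Our results are of leading order
in $N$. We have not estimated rates of convergence, and we have not treated sizes
$\D\gg N^{2/3}$ or gaps that end far above $x_c$.

\begin{center}
{\bf Appendix}
\end{center}

\noindent{\bf 1. The running maximum.}
Let $\chi_k=\sum_{j\le k}(E_j-1)/m_j$. Then
$\Lambda(x_k)=\Lambda(y_k)+\chi_k+O(1/N)$. On $J$, $\ln x$ is a twice continuously
differentiable function of $\Lambda$, with first derivative $1/a$. Hence on $\G$
\[
\ln F_k=Z_k+O(N^{-4/5}),\qquad Z_k=z_k+\chi_k/a_k .
\]
The error is $o(1/\ell)$, so $\mu_k=\E\max_{j\le k}Z_j+o(1/\ell)$. Write
\begin{equation}
Z_j-Z_k=z_j-z_k+\frac{\chi_j-\chi_k}{a_j}+\chi_k\Big(\frac1{a_j}-\frac1{a_k}\Big).
\label{incr}
\end{equation}
Let $V_h$ be the largest absolute value of the random part of Eq.~(\ref{incr}) over
$|j-k|\le h$. We have $\E\chi_k^2\le C/N$ and $|a_j-a_k|\le Ch/N$, so Doob's
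inequality gives $\E V_h^2\le Ch/N^2$.

Now $z_j=\ln[Ny_jQ(y_j)]$, the spacing of the $y_j$ is $\asymp1/N$, and
$(xQ)''\le-c$ on $J\cap[\sigma_2,\infty)$. Therefore
$z_{k^*}-z_j\ge c(j-k^*)^2/N^2$ whenever $j\le k$ and $|j-k^*|\ge\ell$. Apply the
inequality $(V-d)_+\le V^2/(4d)$ on the shell $h\le|j-k^*|<2h$, with $d=ch^2/N^2$.
The mean of $\max(Z_j-Z_{k^*})_+$ over the shell is at most $C/h$. Summing over
$h=2^iT\ell$, $i\ge0$, we obtain for $T\ge1$
\begin{equation}
\E\max_{j\le k,\ |j-k^*|\ge T\ell}(Z_j-Z_{k^*})_+\le\frac{C}{T\ell}.
\label{shell}
\end{equation}
The indices $|j-k^*|<\ell$ contribute at most $\E V_\ell\le C/\ell$. Since
$\E Z_{k^*}=z_{k^*}$, Eq.~(\ref{mu}) follows. The first bound in Eq.~(\ref{tails})
follows from Eqs.~(\ref{steps}), (\ref{pi}) and (\ref{mu}). The second follows from
Eqs.~(\ref{pi}) and (\ref{shell}).

Next multiply Eq.~(\ref{incr}) by $\kappa\ell$ and keep $t_j$ and $t_k$ bounded. One
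step then has mean $-[t_j+o(1)]/\ell$ and noise $[1+o(1)](E_j-1)/\ell^{1/2}$, while
the last term is $O(N^{-1/6})$ in $L^2$. By Donsker's theorem,
$\kappa\ell(Z_j-Z_k)$ converges as a process to the increments of $X$ on bounded
intervals. The bound on $\E V_h^2$ makes the maxima over such intervals uniformly
integrable, and Eq.~(\ref{shell}) controls the remaining indices. With
$M(t)=\sup_{-\lambda\le u\le t}X(u)$, we conclude that
\[
\kappa\ell\,(\mu_k-\mu_{k'})\to\E[M(t)-M(t')]
\qquad\text{when } t_k\to t,\ t_{k'}\to t'.
\]
By Eq.~(\ref{pi}), $\nu_N$ converges to $d\,\E M(t)$ on bounded intervals.

\medskip
\noindent{\bf 2. The density $r(t)$.}
We use the change of measure of Groeneboom \cite{groeneboom} and standard facts on
Brownian motion \cite{ry}. For $b>0$, let $\zeta$ be the first zero of
$L(v)=b+X(u)-X(u+v)$, $v\ge0$. This process has drift $u+v$. By Girsanov's theorem
and an integration by parts, its density relative to Brownian motion, up to a finite
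time $\zeta$, is
\[
\exp\Big[-ub-U(u,\zeta)-\int_0^\zeta L(v)\,dv\Big].
\]
Without drift, $\zeta$ has the density $\phi_b(v)=b(2\pi v^3)^{-1/2}e^{-b^2/2v}$.
Given $\zeta=v$, the path is the norm of a three-dimensional Brownian bridge from
$(b,0,0)$ to the origin. For $b=0$ this norm is a Brownian excursion, and the two
norms can be coupled to differ by at most $b$. With the drift, $\zeta$ therefore has
the density $e^{-ub}\phi_b(v)w_b(v)$, where $0\le w_b\le1$, $w_b$ is continuous in
$b$, and $|w_b(v)-w(u,v)|\le bv$. It follows that
\begin{equation}
e^{ub}\,\PP(\zeta>T)=e^{ub}-1+\int_T^\infty\phi_b\,dv+\int_0^T\phi_b\,(1-w_b)\,dv .
\label{surv}
\end{equation}
For $T=\infty$ the event on the left is read as $\zeta=\infty$. For $b\le1$ and
bounded $u$ we have $0\le1-w_b\le C\min(1,v)$. Dominated convergence gives
\begin{equation}
\lim_{b\to0}\frac{\PP(\zeta>T)}{b}=K(u,T),\qquad
\frac{\PP(\zeta>T)}{b}\le C(1+T^{-1/2}).
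\label{Klim}
\end{equation}
For $u=-\lambda$, $\PP(\zeta=\infty)=\PP(\M_\lambda<b)$. By Eq.~(\ref{surv}) this is
continuous in $b$ and vanishes as $b\to0$. Thus $\M_\lambda$ has no atoms, and its
density at zero is $K(-\lambda,\infty)$.

Let $Y(t)=M(t)-X(t)$. Reversing time shows that $\PP(Y(t)<b)$ equals
$\PP(\zeta>t+\lambda)$ with $u=-t$. Apply It\^o's formula to
$\Gamma(Y)=(b-Y)_+^2/(2b)$. Since $M$ grows only when $Y=0$, and $\Gamma'(0)=-1$,
\[
\E[M(t_2)-M(t_1)]=\int_{t_1}^{t_2}\Big[\frac{\PP(Y(t)<b)}{2b}
+t\,\E\,\Gamma'(Y(t))\Big]dt+O(b).
\]
Here $|\E\,\Gamma'(Y)|\le\PP(Y<b)$. Letting $b\to0$ and using Eq.~(\ref{Klim}), we get
\begin{equation}
\E[M(t_2)-M(t_1)]=\frac12\int_{t_1}^{t_2}K(-t,t+\lambda)\,dt .
\label{rate}
\end{equation}
This completes the proof of Eq.~(\ref{nu}).

\medskip
\noindent{\bf 3. Limits of $\Phi$.}
For $u>0$, Eq.~(\ref{K}) can be rewritten as
\[
K(u,\infty)=2u+\int_0^\infty\frac{e^{-u^2v/2}-w(u,v)}{\sqrt{2\pi v^3}}\,dv .
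\]
The numerator lies between $0$ and $Ce^{-u^2v/2}(v^{3/2}+uv^2+v^3)$, so
$K(u,\infty)=2u+O(u^{-2})$ for large $u$. Take $\lambda=\infty$ and write
$t_-=\max(-t,0)$. Then $r(t)-t_-$ is integrable. For $t<0$, comparison with a
constant drift gives $\E Y(t)\le1/(2|t|)$. By Eq.~(\ref{rate}), the integral of
$r-t_-$ is therefore $\E\max_tX(t)=0.99619\ldots$ \cite{daniels,jlm}. Since
$U(t,s)=s(t+s/2)^2/2+s^3/24$,
\[
\Phi(s,\infty)=\Omega(s)\,e^{-s^3/24}\int_{-\infty}^\infty
[\,t_-+(r-t_-)\,]\,e^{-s(t+s/2)^2/2}\,dt .
\]
The term $t_-$ contributes $1/s+O(s^{1/2})$ to the integral for small $s$, and
$\sqrt{\pi s/2}\,[1+o(1)]$ for large $s$. The other term is bounded and tends to
$0.99619\ldots$ as $s\to0$. Also $\Omega=1+O(s^{3/2})$ for small $s$, and
$\Omega\simeq\sqrt{2\pi}s^{3/2}e^{-\beta s}$ for large $s$. This gives
Eqs.~(\ref{small}) and (\ref{large1}).

For finite $\lambda$ put $t=-\lambda+v$. Then $r$ is integrable,
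$r\simeq(2\pi v)^{-1/2}$ as $v\to0$, and
$U(t,s)=U(-\lambda,s)+v(s^2/2-\lambda s)+sv^2/2$. Laplace's method at the endpoint
gives $\int re^{-U}dt\simeq e^{-U(-\lambda,s)}/s$, and Eq.~(\ref{large2}) follows.

\medskip
\noindent{\bf 4. Class A.}
Consider the full bundle (\ref{mixed}), with $y_k$, $z_k$ and $\mu_k$ defined
accordingly, and let $\D\le(\ln N)^2$. For
$\sigma_1/2\le y_k\le\sigma_1-N^{-1/3}$ the derivations of Eqs.~(\ref{p}) and
(\ref{pi}) apply unchanged, and on $\G$ they give
$p\simeq B(\D)a_k^{-1}e^{-\D I(a_k)}$. Since $xQ$ increases on $[0,\sigma_1]$,
Eq.~(\ref{lln}) gives $\mu_k=z_k+O(N^{-2/5})$. Summing by parts as before, we find
that these indices contribute
\[
[1+o(1)]\,B(\D)\Big[N\int_{a(\sigma_1/2)}^{x_m}\Big(\frac1a-1\Big)
\frac{e^{-\D I(a)}}{(1+a)^2}\,da+O\big(N^{2/3}e^{-\D I_m}\big)\Big]
\]
to $D_A$, where we used $\rho\,dx=da/(1+a)^2$. For bounded $\D$ this is $\asymp N$.
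Since $(1/a-1)\,da=-dI$, for large $\D$ the integral is asymptotic to
$e^{-\D I_m}/[\D(1+x_m)^2]$. Finally $1+x_m=1/(1-f)$, so this contribution equals the
right side of Eq.~(\ref{DA}).

It remains to bound the other class A indices. An avalanche of size at least $\D$
requires $\D-1$ thresholds in $(x,mx/(m-\D+1)]$. The number of thresholds in this
interval is binomial, with mean at most $(\D-1)a(x)[1+O(\D/N)]$. If $a(x)\le\bar a$
for a fixed $\bar a<1$, the Chernoff bound limits the probability to
$Ce^{-\D I(\bar a)}$. The indices with $y_k<\sigma_1/2$ thus contribute
$O(Ne^{-\D I(\bar a)})$, where $\bar a=a(2\sigma_1/3)<x_m$. The last $O(N^{2/3})$
indices of class A contribute $O(N^{2/3}e^{-\D I_m})$. Both terms are of smaller
order than the right side of Eq.~(\ref{DA}), which proves that equation. The same
bound at $\D=\lfloor(\ln N)^2\rfloor$ shows that larger class A avalanches are
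negligible.

\end{document}
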